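\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\cov}{\vartriangleleft}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{rmk}[subsection]{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newcommand{\enproof}{$\Box$\medskip}

\begin{document}
\title{On the predicative content of the topos-valid theory of point-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that intuitionistic set theory IZF is conservative over constructive set theory with inductive definitions and a scheme of transfinite induction, for a class of statements that covers the usual properties of set-presented locales and their maps. The class form of this scheme axiomatises, over CZF, the sentences that IZF proves to hold in every universe of constructive sets. Both forms are compatible with the generalised uniformity principle.
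\end{abstract}

\noindent \textit{Key words}: Locales, formal spaces, constructive set theory, topos logic, conservativity, transfinite induction, uniformity principle.

\medskip

\noindent \textit{MSC (2020)}: 03F50, 03E70, 03F25, 06D22.

\section{{\normalsize Introduction}}

Much of general topology can be developed without choice or excluded middle once spaces are replaced by locales \cite{J82}. This development has been carried out twice. The \emph{topos-valid} theory, formalised in higher-order Heyting arithmetic (HHA) or in intuitionistic set theory (IZF), uses powersets freely. The \emph{generalised predicative} theory, formalised in constructive set theory (CZF) or in type theory, does without them, and deals mainly with set-presented, or inductively generated, formal spaces \cite{CSSV,A}. Results pass from the first theory to the second one at a time, each by a new proof; see e.g.\ \cite{NV,Maietti,Vickers}. It is natural to ask for a general principle of transfer.

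Two obstacles are known. The first is proof-theoretic strength: IZF proves more instances of transfinite induction than the predicative systems. The second is size. Using the generalised uniformity principle GUP, Curi \cite{Curi} showed that even strong extensions of CZF cannot prove a non-trivial Boolean formal space to be set-presented, and cannot construct Gleason covers. Thus some topos-valid constructions lead out of the predicative world. This leaves open whether the two theories can also disagree, for reasons other than strength, about the objects they share.

We show that, for a wide class of statements, they cannot. We call these statements \emph{local}. They may involve arbitrary sets, function spaces, inductive definitions, set-presented spaces and their limits, properties such as compactness, overtness or properness, and, given a mild choice principle, the existence of points and of continuous maps. Our first result is that \emph{every local theorem of IZF has a predicative proof from one instance of transfinite induction} (Theorems \ref{cons} and \ref{locales}). The induction is along the Shoenfield tree of a $\Pi^1_2$ theorem of ZF, and we call it Shoenfield induction, SI. Its instances are themselves local theorems of IZF, so no weaker scheme would do.

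Our second result concerns all sentences. Call a regular set that satisfies CZF a \emph{universe}. Then \emph{IZF proves that a sentence holds in every universe if and only if CZF proves it from the class form of Shoenfield induction} (Theorem \ref{universes}). Up to transfinite induction, therefore, predicative mathematics is exactly the mathematics that is intuitionistically valid in all universes.

We do not claim that SI is predicatively justified. It yields all the $\Pi^0_2$ theorems of ZF, as any scheme with the above properties must. But it asserts the existence of no set, and it is compatible with GUP. The independence results that \cite{Curi} derives from GUP thus persist in its presence, and show that the restriction to local statements cannot be dropped.

The closest earlier result is due to Friedman and \v{S}\v{c}edrov \cite{FS}: every \emph{arithmetical} theorem of IZF has a well-founded recursive proof tree, and so follows from transfinite induction along a recursive well-ordering. We follow their plan of extracting a recursive infinitary proof from a model. Ordinal labels on proofs go back to Girard's $\beta$-logic \cite{Girard} (compare the trace condition of \cite{BS}). Formal spaces of formulas are used for completeness proofs in \cite{CSSS}, and the validity of Collection in models built from sheaves is exploited in \cite{ABSS}. The main new step is Lemma \ref{generic}, by which a structure built from syntax satisfies second-order axioms with respect to \emph{all} the relations of a model of IZF. Its proof rests on a uniformity principle.

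Section \ref{prel} fixes terminology, and Section \ref{SI} introduces Shoenfield induction. The central theorem is proved in Section \ref{deriv}. Its consequences for set theory and for formal spaces are drawn in Sections \ref{conssec} and \ref{spaces}.

\section{{\normalsize Preliminaries}}\label{prel}

For CZF and the regular extension axiom REA see \cite{AR}. IZF is formulated with Collection, and interprets HHA. For every class $\Psi$ of pairs $(Y,a)$, CZF provides a least class $I(\Psi)$ that contains $a$ whenever it includes some $Y$ with $(Y,a)\in\Psi$. We write CZF$^i$ for CZF with the axiom that $I(\Psi)$ is a set whenever $\Psi$ is. This is a subtheory of IZF and of CZF+REA \cite{AR}.

The \emph{set generation axiom} SGA concerns a set $s$ and a set of pairs $(u,Z)$, with $u$ a finitely enumerable subset of $s$ and $Z$ a set of subsets of $s$. Call $\alpha\subseteq s$ a model if $u\subseteq\alpha$ implies $(\exists Y\in Z)\,Y\subseteq\alpha$ for each of these pairs. SGA provides a set $G$ of models such that, for every model $\alpha$ and finitely enumerable $u\subseteq\alpha$, there is $\beta\in G$ with $u\subseteq\beta\subseteq\alpha$. It follows in CZF from relativised dependent choice, RDC \cite{AINS}.

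Our notation for formal spaces is that of \cite{Curi}. A \emph{presented space} is a formal space $(S,\cov)$ given with families of sets $I(a)$ and $C(a,i)\subseteq S$ such that
\[a\cov U\iff(\exists i\in I(a))\,C(a,i)\subseteq U.\]
In IZF every locale has such a presentation. In CZF+REA every inductively generated covering has one \cite{A}.

We use the following standard construction in IZF \cite{J82,CSSV}. Let $P$ be a preorder in which each $p$ is given some \emph{basic covers}, sets of elements below $p$. Suppose these are \emph{stable}: if $C$ is a basic cover of $p$ and $q\leq p$, then $q$ has a basic cover each of whose members lies below a member of $C$. A down-set is \emph{saturated} if it contains $p$ whenever it includes a basic cover of $p$. The saturated sets form a frame $H$. We write $p\cov U$ if $p$ lies in the saturation of $U$. The saturation of a down-set is its inductive closure under basic covers, and saturation preserves binary intersections of down-sets. For each of its theorems, IZF proves that it holds in every Heyting-valued model $V^H$ \cite{Grayson}. We write $p\Vdash\psi$ if $p$ lies in the value of $\psi$.

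\medskip

Let $L$ consist of $\in$, $=$ and finitely many further relation symbols. A \emph{structure} is a transitive set $A$ with interpretations of the further symbols. Let $\vec R$ be a list of relation variables, ranging over all relations on $A$. A formula is \emph{positive} if it is built from $L$-formulas and atoms $R(\vec x)$ by $\wedge$, $\vee$, $\exists x$ and $\forall x\in y$. A \emph{rule} is a formula $\forall\vec x(\kappa\to\pi)$, with $\pi$ positive and $\kappa$ a finite conjunction of $L$-formulas and atoms $R(\vec y)$. In particular, positive formulas count as rules. A \emph{closure formula} has the form
\[\forall\vec R\,\Big(\bigwedge_{i<r}\forall\vec x(\kappa_i\to\pi_i)\ \to\ \pi\Big),\]
with rules as hypotheses and a positive conclusion. A \emph{closure condition} is the universal closure of a closure formula. For example, an inhabited transitive set is \emph{regular} when it satisfies the closure condition
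\[\forall a\forall R\big(\forall x\in a\,\exists y\,R(x,y)\to\exists b(\forall x\in a\,\exists y\in b\,R(x,y)\wedge\forall y\in b\,\exists x\in a\,R(x,y))\big).\]

\section{{\normalsize Shoenfield induction}}\label{SI}

A \emph{descent system} $T$ is a primitive recursive tree of finite sequences of numbers, with primitive recursive functions assigning to each node $s$ a number $n_s$ and a relation $\prec_s$ on $\{0,\dots,n_s-1\}$. We require, provably in Heyting arithmetic, that $n_s=0$ at the root and that $n_s$ and $\prec_s$ are non-decreasing along the tree. $T$ is \emph{sound} if, on every infinite branch, the union of the relations $\prec_s$ has an infinite descending sequence. This is a $\Pi^1_2$ sentence.

For a class $X$, let $T(X)$ be the tree of pairs $(s,\vec x)$ with $s\in T$, $\vec x\in X^{n_s}$, and $x_i\in x_j$ whenever $i\prec_s j$. It is ordered by extension in both components. For $X$ an ordinal this is the tree of \cite{Shoenfield}. A subclass of $T(X)$ is \emph{progressive} if it contains a node whenever it contains all its immediate successors. Consider the sentence
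\[(\forall X)(\forall Y\subseteq T(X))(Y\mbox{ progressive}\to Y\mbox{ contains the root})\qquad\textbf{(SI($T$))}.\]
Its class form \textbf{SI$^V(T)$} is the scheme saying that every progressive subclass of $T(V)$ contains the root. It implies SI$(T)$: consider $\{t:t\in T(X)\to t\in Y\}$. We write \textbf{SI} and \textbf{SI$^V$} for the collections of these principles, as $T$ ranges over the descent systems that ZF proves sound.

The next proposition has an analogue for primitive recursive relations in higher-order arithmetic, due to Berardi \cite{Berardi}.

\begin{prop}\label{IZFSI}
IZF proves every instance of SI.
\end{prop}

\proof Given $X$, order $T(X)$ so that extensions lie below, and cover each node by its immediate successors. These covers are stable, since an extension of $t$ either is $t$ or extends a successor of $t$, as one decides by its length. The least progressive set is a down-set, so it is the bottom of the resulting frame $H$. We have to show that $0=1$ in $H$. As $0^{**}=0$, it suffices to show this in the complete Boolean algebra $B$ of regular elements of $H$.

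Let $b_t\in B$ be generated by $t$. Then $b_t=1$ at the root, $b_t$ is the join of the $b_u$ for $u$ a successor of $t$, and $b_t\wedge b_{t'}$ is the join of the $b_u$ for $u$ extending both $t$ and $t'$. Hence the name that contains the canonical copy of each $t$ with value $b_t$ is, in $V^B$, an infinite branch of $T(\check X)$. But $V^B$ satisfies ZF, so that $T$ is sound there, and such a branch contradicts Foundation. Thus $0=1$ in $B$.
\enproof

Recall that GUP is the scheme $\forall x(\exists y\in a)\psi\to(\exists y\in a)\forall x\,\psi$. Write Sep for full Separation.

\begin{prop}\label{GUP}
CZF+REA+RDC+Sep+SI$^{\,V}$ is consistent with GUP, relative to ZFC.
\end{prop}

\proof The axioms other than SI$^V$ hold in the model $M$ of subcountable sets of \cite{Berg,BM} (see also \cite[Section 3]{Curi}). This is an object of the effective topos, its membership relation satisfies induction for all subobjects, and its $\omega$ is the natural numbers object. Let $G\dashv\nabla$ be the inclusion of sets in that topos, $G$ being the global sections functor \cite{Hyland}. Let $T$ be sound.

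The relation induced on $GM$ is well-founded. Indeed, its accessible part determines a $\neg\neg$-closed subobject of $M$. This subobject is progressive for membership, because inclusion in a $\neg\neg$-closed subobject can be tested on global sections. Consequently the tree $Z=T(GM)$ is well-founded.

Next, $\nabla Z$ satisfies induction. If $r$ realizes that a predicate is progressive, the recursion theorem gives, effectively, $e$ with $\{e\}(k)\simeq\{r\}(e)$ for all $k$. By induction on $Z$, $\{r\}(e)$ is defined and realizes the predicate at every node.

As an inverse image functor, $G$ commutes with $T(-)$. So the unit $g:T(M)\to\nabla Z$ preserves the successor relation. If $Y\subseteq T(M)$ is progressive, so is $\{z:g^{-1}(z)\subseteq Y\}$, whence $Y=T(M)$.
\enproof

\section{{\normalsize Derivations and generic structures}}\label{deriv}

This section is devoted to the proof of the following theorem.

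\begin{thm}\label{main}
Let $\Phi$ be a finite set of closure conditions and $\varphi$ an $L$-sentence. Suppose IZF proves that every structure satisfying $\Phi$ satisfies $\varphi$. Then there is a descent system $T$, provably sound in ZF, such that:
\begin{itemize}
\item[$i.$] CZF$^{\,i}$+SI$(T)$ proves that every structure satisfying $\Phi$ satisfies $\varphi$;
\item[$ii.$] if $L=\{\in,=\}$ and CZF proves $\Phi$, read as schemes with classes for the relation variables, then CZF+SI$^{\,V}(T)$ proves $\varphi$.
\end{itemize}
\end{thm}

We set up an infinitary calculus, and build from it a structure satisfying $\Phi$ in a model of IZF. The truth of $\varphi$ in this structure will give a recursive derivation of $\varphi$, whose tree will be $T$.

\medskip

Let $d$ bound the logical depth of $\varphi$ and of the $L$-formulas in $\Phi$. Add to $L$ a binary symbol $\prec$ and, for all $e,k\in\omega$, a $k$-ary symbol $D^k_e$. The \emph{admissible} formulas are generated from the $L$-formulas of depth at most $d$ and all atomic formulas by
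\[\theta\wedge\theta',\qquad\theta\vee\theta',\qquad\exists x\,\theta,\qquad x\in y\to\theta,\qquad\forall x(x\in y\to\theta),\]
where $x$ and $y$ are distinct in the last case. They are closed under subformulas and substitution of variables. The \emph{disjuncts} of $D^k_e(\vec u)$ are the formulas $\theta(\vec u)$ such that $\theta(v_0,\dots,v_{k-1})$ is admissible and has its code in the $e$-th r.e.\ set. We call $D^k_e(\vec u)$, $\theta\vee\theta'$ and $\bot$ \emph{disjunctions}; the last two have two disjuncts and none.

A \emph{context} $\Gamma$ consists of a number $n_\Gamma$ and a finite set of admissible formulas with free variables among $v_0,\dots,v_{n_\Gamma-1}$. It is \emph{extended} by adding formulas, written $\Gamma+\psi$, and new variables, written $\Gamma+v$. A \emph{step} at $\Gamma$ has some extensions of $\Gamma$ as \emph{outcomes}, and may have \emph{side sequents}. The steps are the following, all formulas being admissible.

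\begin{itemize}
\item[S1.] If $\Gamma$ contains the premises of one of the following deductions, with conclusion $\chi$, there is a step with outcome $\Gamma+\chi$:
\begin{itemize}
\item introduction of $\wedge$, of $\exists$, and of a disjunction from one of its disjuncts;
\item elimination of $\wedge$, $\to$ and $\forall$;
\item reflexivity of $=$, and replacement of equals in atomic $L$-formulas;
\item \emph{extensionality}: from $(\forall x\in u)\,x\in v$ and $(\forall x\in v)\,x\in u$ infer $u=v$;
\item \emph{descent}: from $u\in v$ infer $\exists x(x=u\wedge x\prec v)$.
\end{itemize}
\item[S2.] For a disjunction in $\Gamma$, a step with an outcome $\Gamma+\psi$ for each disjunct $\psi$.
\item[S3.] For $\exists x\,\psi(x)$ in $\Gamma$, a step with outcome $\Gamma+v+\psi(v)$.
\item[S4.] A step with outcome $\Gamma+(\psi\to\chi)$ and side sequent $\Gamma+\psi\Rightarrow\chi$; a step with outcome $\Gamma+\forall x\,\psi(x)$ and side sequent $\Gamma+v\Rightarrow\psi(v)$.
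\item[S5.] Take a condition in $\Phi$, with variables of $\Gamma$ for its parameters. Let $\theta$ be an \emph{interpretation}, assigning to each relation variable $R$ an admissible formula $\theta_R(\vec x)$ with parameters in $\Gamma$. There is a step with outcome $\Gamma+\pi(\theta)$ and, for $i<r$, side sequents $\Gamma+\vec v+\kappa_i(\theta)\Rightarrow\pi_i(\theta)$. Here $\vec v$ replaces the quantified variables of the $i$-th rule.
\end{itemize}

An \emph{inference} with conclusion $\Gamma\Rightarrow\chi$ is of one of two kinds. If $\chi$ is in $\Gamma$, it may have no premises. Or it is given by a step at $\Gamma$, and its premises are the side sequents and the sequents $\Delta\Rightarrow\chi$ for all outcomes $\Delta$. A disjunct of $D^k_e$ is always specified by a computation enumerating it. Inferences can then be coded, and their premises numbered, primitive recursively.

\begin{lem}[CZF$^i$]\label{sound}
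Let $A$ be a structure satisfying $\Phi$. There is a set of `true' admissible formulas with parameters in $A$ that obeys Tarski's clauses, reads $\prec$ as $\in$, and contains a disjunction exactly when it contains one of its disjuncts. If the premises of an inference are true under all extensions of $\vec a\in A^{n_\Gamma}$, its conclusion $\Gamma\Rightarrow\chi$ is true under $\vec a$. Under the hypothesis of Theorem \ref{main}.ii the same holds in CZF for $A=V$, truth being a class.
\end{lem}

\proof Truth for $L$-formulas of depth at most $d$ is directly definable. Start from the true ones and the atoms $a\prec b$ with $a\in b$, and generate inductively: a conjunction from both conjuncts; a disjunction from a disjunct; $\exists x\,\theta(x)$ from some $\theta(a)$; $a\in b\to\theta$ from $\{\theta:a\in b\}$; and $(\forall x\in b)\theta(x)$ from $\{\theta(a):a\in b\}$. Each clause has a set of premises, and the clauses form a set if $A$ does. By induction, the generated $L$-formulas of depth at most $d$ are just the true ones. For the other formulas, Tarski's clauses follow by inverting the definition.

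If $\Gamma$ is true under $\vec a$, and the side sequents of a step are true under all extensions of $\vec a$, then some outcome is true under some extension of $\vec a$. For S5 this is $\Phi$, applied to the relations defined by $\theta$. The other cases are immediate. The claim about inferences follows.
\enproof

We now pass to McCarty's realizability model of IZF, built in ZF \cite{McCarty}. As shown in the Appendix, it contains a set $\Lambda$ that represents $\omega_1$ and has the following properties. We write $<$ for membership between elements of $\Lambda$.

\begin{itemize}
\item[R1.] The relations $=$ and $<$ on $\Lambda$ are $\neg\neg$-stable.
\item[R2.] Let $\zeta$ be $\neg\neg$-stable. Suppose that for all $k,n\in\omega$ and $\rho\in\Lambda^n$ with $\zeta(k,\rho)$ there is $m\in\omega$ with $\psi(k,\rho,m)$. Then there is a partial recursive $g$ such that, for all such $k,n,\rho$, the value $g(k,n)$ is defined and $\psi(k,\rho,g(k,n))$ holds.
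\item[R3.] If $m_0\in Z\subseteq\omega$ and $(\forall m\in Z)(\exists m'\in Z)\psi(m,m')$, there is a recursive sequence $m_0,m_1,\dots$ in $Z$ with $\psi(m_k,m_{k+1})$ for all $k$.
\end{itemize}

\noindent R2 combines Church's thesis with uniformity, since $g$ does not depend on $\rho$. \emph{Until the end of the proof of Lemma \ref{generic} we argue in IZF with R1--R3.}

A \emph{condition} is a pair $p=(\Gamma,\rho)$, where $\rho\in\Lambda^{n_\Gamma}$ is injective and $\rho_i<\rho_j$ whenever $v_i\prec v_j$ is in $\Gamma$. By R1, this property is $\neg\neg$-stable. We call the $\rho_i$ the \emph{labels} of $p$, and write them in formulas in place of the $v_i$. Put $q\leq p$ if the labels and labelled formulas of $p$ are among those of $q$. If $\Delta$ extends $\Gamma$, an \emph{instance of $\Delta$ over $p$} is a condition $(\Delta,\sigma)$ with $\sigma$ extending $\rho$.

Define $p\vdash\chi$ inductively: it holds if there is an inference with conclusion $\Gamma\Rightarrow\chi$ such that $q\vdash\chi'$ for every premise $\Delta\Rightarrow\chi'$ and every instance $q$ of $\Delta$ over $p$. A step at $\Gamma$ is \emph{available} at $p$ if this requirement is met by its side sequents. In that case, the instances over $p$ of its outcomes form a basic cover of $p$.

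If $q\leq p$, a step at $p$, read with labels, is also a step at $q$. Each instance over $q$ of the context of one of its premises lies below the instance over $p$ with the same new labels. By induction on $\vdash$, therefore, $p\vdash\chi$ implies $q\vdash\chi$. It follows that availability passes from $p$ to $q$, and that the basic covers are stable. Let $H$ be the resulting frame, and let $[\psi]\in H$ be the saturation of the set of conditions containing the labelled formula $\psi$.

\begin{lem}\label{KJ}
For admissible formulas whose labels occur in $p$, one has $p\vdash\psi$ iff $p\in[\psi]$. Moreover:
\begin{itemize}
\item[$i.$] $p\vdash\psi\wedge\chi$ iff $p\vdash\psi$ and $p\vdash\chi$;
\item[$ii.$] $p\vdash\psi\to\chi$ iff $q\vdash\psi$ implies $q\vdash\chi$ for all $q\leq p$;
\item[$iii.$] $p\vdash\forall x\,\psi(x)$ iff $q\vdash\psi(\alpha)$ for all $q\leq p$ and all labels $\alpha$ of $q$;
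\item[$iv.$] $p\vdash\exists x\,\psi(x)$ iff $p\cov\{q\leq p:q\vdash\psi(\alpha)\mbox{ for some label $\alpha$ of }q\}$;
\item[$v.$] for a disjunction $\psi$, $p\vdash\psi$ iff $p\cov\{q\leq p:q\vdash\chi\mbox{ for some disjunct }\chi\}$.
\end{itemize}
\end{lem}

\proof That $p\vdash\psi$ implies $p\in[\psi]$ follows by induction on $\vdash$. For the converse, consider the conditions $q$ such that $q\vdash\psi$ if the labels of $\psi$ occur in $q$. They include those containing $\psi$, and are closed under basic covers.

Saturation preserves binary intersections of down-sets. So if $p$ derives finitely many formulas, it is covered by conditions $q\leq p$ containing them all. The formulas derived by $p$ are thus closed under S1. This gives $i$, the direct implications in $ii$ and $iii$, and the converse ones in $iv$ and $v$. The direct implications in $iv$ and $v$ come from S3 and S2. The right-hand sides of $ii$ and $iii$ make the steps S4 available.
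\enproof

By recursion on $\alpha\in\Lambda$ define names in $V^H$:
\[\dot\alpha=\{(\dot\beta,[\beta\in\alpha]):\beta<\alpha\},\qquad\dot A=\{(\dot\alpha,[\alpha=\alpha]):\alpha\in\Lambda\}.\]
As usual, values attached to the same name are joined. Interpret each further symbol $F$ of $L$ by the name containing $\langle\dot\alpha_1,\dots,\dot\alpha_k\rangle$ with value $[F(\alpha_1,\dots,\alpha_k)]$. Since $[\beta\in\alpha]\subseteq[\beta=\beta]$, $\dot A$ is transitive, and so is a structure in $V^H$. For a labelled formula $\psi$, let $p\Vdash\psi$ mean that $p$ forces $\psi$ to hold in $\dot A$, each label $\alpha$ denoting $\dot\alpha$.

\begin{lem}\label{truth}
If $\psi$ is an admissible $L$-formula whose labels occur in $p$, then $p\Vdash\psi$ iff $p\vdash\psi$.
\end{lem}

\proof The descent step, followed by S3 and S1, gives:
\begin{itemize}
\item[$(*)$] if $q\vdash\xi\in\gamma$, then $q$ is covered by conditions below it that contain $\delta=\xi$ and $\delta\in\gamma$ for some $\delta<\gamma$.
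\end{itemize}
By the definition of $\dot\gamma$, $q\Vdash\xi\in\gamma$ iff $q$ is covered by conditions below it that contain $\delta\in\gamma$ and force $\xi=\delta$, for some $\delta<\gamma$. By $(*)$ and replacement of equals, the lemma therefore holds for $\xi\in\gamma$ as soon as it holds for all the formulas $\xi=\delta$ with $\delta<\gamma$.

We prove it for $\alpha=\gamma$ by induction on $\alpha$, for all $\gamma$ and $p$. By definition, $p\Vdash\alpha=\gamma$ means that, for all $q\leq p$,
\begin{itemize}
\item[] if $\beta<\alpha$ and $q$ contains $\beta\in\alpha$, then $q\Vdash\beta\in\gamma$;
\item[] if $\delta<\gamma$ and $q$ contains $\delta\in\gamma$, then $q\Vdash\delta\in\alpha$.
\end{itemize}
By the induction hypothesis, the symmetry of equality and the previous paragraph, $\Vdash$ may be replaced here by $\vdash$. By $(*)$ and Lemma \ref{KJ}, the two clauses then say that $p\vdash(\forall x\in\alpha)\,x\in\gamma$ and $p\vdash(\forall x\in\gamma)\,x\in\alpha$. By extensionality and replacement of equals, this amounts to $p\vdash\alpha=\gamma$.

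The case of the atoms $F(\vec\alpha)$ now follows by replacement of equals. Compound formulas follow by induction, since $\Vdash$ also obeys the clauses of Lemma \ref{KJ}.
\enproof

The next lemma says that covers can be enumerated without reference to the new labels.

\begin{lem}\label{enum}
Let $U_m$, $m\in\omega$, be sets of conditions whose union $U$ is a down-set, and let $p=(\Gamma,\rho)\cov U$. There is an r.e.\ set $W$ of pairs $(\Delta,m)$, with $\Delta$ extending $\Gamma$, such that:
\begin{itemize}
\item[$i.$] if $(\Delta,m)\in W$, every instance of $\Delta$ over $p$ lies in $U_m$;
\item[$ii.$] all these instances together cover $p$.
\end{itemize}
\end{lem}

\proof By induction on $p\cov U$. If $p\in U_m$, take $W=\{(\Gamma,m)\}$. Suppose next that a step with outcomes $\Gamma_k$ is available at $p$, and that the claim holds for all their instances over $p$. By R2 there is a partial recursive $g$ such that, for every instance $q$ of $\Gamma_k$ over $p$, $g(k)$ is defined and is an index of a suitable set for $q$. Let $W$ consist of the pairs $(\Delta,m)$ such that, for some outcome $\Gamma_k$, $\Delta$ extends $\Gamma_k$, $g(k)$ is defined, and $(\Delta,m)$ lies in the set with index $g(k)$.

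An instance of such a $\Delta$ over $p$ restricts to an instance of $\Gamma_k$ over $p$, which gives $i$. The instances in question cover every member of the given basic cover of $p$, which gives $ii$.
\enproof

\begin{lem}\label{generic}
In $V^H$, the structure $\dot A$ satisfies $\Phi$.
\end{lem}

\proof Consider a closure condition in $\Phi$. Let its parameters be labels of $p=(\Gamma,\rho)$, let $\dot R$ be any list of names for its relation variables, and suppose that $p$ forces its rules. We must show $p\Vdash\pi(\dot R)$. We shall find admissible formulas that imply $\dot R$ and still obey the rules.

For interpretations with parameters in $\Gamma$, write $\theta\leq\theta'$ if $q\vdash\theta_R(\vec\alpha)$ implies $q\vdash\theta'_R(\vec\alpha)$, for all $R$, all $q\leq p$ and all labels $\vec\alpha$ of $q$. Call $\theta$ \emph{correct} if $q\vdash\theta_R(\vec\alpha)$ likewise implies $q\Vdash\dot R(\vec\alpha)$. By Lemmas \ref{KJ} and \ref{truth}, both implications extend from atoms to the positive formulas occurring in $\Phi$. An r.e.\ family of interpretations has a \emph{join}, given by symbols $D^k_e$, which lies above every member. By Lemma \ref{KJ}.$v$, a join of correct interpretations is correct. In particular $\bot$ is correct.

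\medskip

\noindent\emph{Claim.} Let $\Delta$ extend $\Gamma$, and let $\psi$ be a positive formula occurring in $\Phi$, with variables of $\Delta$ for its free variables. If every instance of $\Delta$ over $p$ forces $\psi(\dot R)$, there is a correct $\theta$ such that every instance of $\Delta$ over $p$ derives $\psi(\theta)$.

\medskip

We use induction on $\psi$, for all $\Delta$. For an $L$-formula take $\bot$ and apply Lemma \ref{truth}. For a conjunction take the join of the two interpretations obtained.

If $\psi$ is $R(\vec w)$, let $\vec u$ list the variables of $\Delta$ that are not in $\Gamma$, and put
\[\theta_R(\vec x)\ \equiv\ \exists\vec u\,\Big(\bigwedge\Delta\ \wedge\ \vec w=\vec x\Big).\]
Interpret the other relation variables by $\bot$. Every instance of $\Delta$ derives $\theta_R(\vec w)$. To check correctness, let $q\leq p$ derive $\theta_R(\vec\alpha)$. By S3 and $\wedge$-elimination, $q$ is covered by conditions $q'\leq q$ that contain $\Delta$ and $\vec w=\vec\alpha$, with distinct \emph{new} labels for $\vec u$. These labels determine an instance of $\Delta$ over $p$, and $q'$ lies below it. So $q'$ forces $\dot R(\vec w)$ and, by Lemma \ref{truth}, $\vec w=\vec\alpha$. Hence $q\Vdash\dot R(\vec\alpha)$.

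If $\psi$ is $(\forall x\in w)\chi(x)$, apply the induction hypothesis to $\Delta+v+(v\in w)$ and $\chi(v)$, and then the two steps S4.

If $\psi$ is $\exists x\,\chi(x)$, each instance $q$ of $\Delta$ over $p$ is covered by the union of the sets
\[U_m=\{(\Delta',\sigma)\leq q:\ m<n_{\Delta'}\ \&\ (\Delta',\sigma)\Vdash\chi(\dot R;\sigma_m)\}.\]
Apply Lemma \ref{enum}. By R2, one r.e.\ set $W$ serves for all $q$ (enumerate nothing until the index given by R2 has been computed). We may assume that $\Delta'$ extends $\Delta$ and $m<n_{\Delta'}$ for all $(\Delta',m)\in W$. Every instance of such a $\Delta'$ over $p$ is an instance over some $q$, and so forces $\chi(\dot R;v_m)$. The induction hypothesis thus gives a correct interpretation for each member of $W$. By R2 it can be computed from a computation enumerating that member. Let $\theta$ be the join of these interpretations. By Lemmas \ref{enum}.$ii$ and \ref{KJ}.$iv$, each $q$ derives $\psi(\theta)$.

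The case of $\chi_0\vee\chi_1$ is the same, with $U_m$, for $m<2$, the set of conditions below $q$ that force $\chi_m(\dot R)$. This proves the Claim.

\medskip

Write $\Gamma_i(\theta)$ for the context $\Gamma+\vec v+\kappa_i(\theta)$. If $\theta$ is correct, every instance of $\Gamma_i(\theta)$ over $p$ forces $\kappa_i(\dot R)$, and hence $\pi_i(\dot R)$. By the Claim and a finite join, there is a correct $\theta'\geq\theta$ such that, for all $i<r$, every instance of $\Gamma_i(\theta)$ over $p$ derives $\pi_i(\theta')$. By R3 we can iterate this passage from $\bot$, obtaining a recursive sequence $\theta^0\leq\theta^1\leq\cdots$. Its join $\theta^\infty$ is correct.

Let $q=(\Gamma_i(\theta^\infty),\sigma)$ be an instance over $p$. As $\kappa_i$ is a finite conjunction and the sequence increases, $q$ is covered by conditions $q'\leq q$ containing $\kappa_i(\theta^k)$ for some $k$. Such a $q'$ lies below the instance $(\Gamma_i(\theta^k),\sigma)$, so it derives $\pi_i(\theta^{k+1})$, and then $\pi_i(\theta^\infty)$. Hence $q\vdash\pi_i(\theta^\infty)$. The step S5 for $\theta^\infty$ is therefore available at $p$. Thus $p\vdash\pi(\theta^\infty)$, and $p\Vdash\pi(\dot R)$ by correctness.
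\enproof

\noindent\textbf{Proof of Theorem \ref{main}.} By the hypothesis and Lemma \ref{generic}, $\dot A$ satisfies $\varphi$ in $V^H$. By Lemma \ref{truth}, the statement $p_0\vdash\varphi$ is realized, where $p_0$ is the empty condition. We first extract a recursive derivation.

Work in ZF, with conditions labelled in $\omega_1$. For a partial function $\delta$ on finite sequences of numbers put $\delta_k(u)\simeq\delta(\langle k\rangle*u)$. Define inductively: $\delta$ \emph{proves $\chi$ at} $p=(\Gamma,\rho)$ if $\delta(\langle\rangle)$ is an inference with conclusion $\Gamma\Rightarrow\chi$ and, for each of its premises $\Gamma_k\Rightarrow\chi_k$, the function $\delta_k$ proves $\chi_k$ at every instance of $\Gamma_k$ over $p$. From an inference $\iota$ and an index of $g$ one computes an index of the function $\delta$ with $\delta(\langle\rangle)=\iota$ and $\delta_k=\{g(k)\}$. By definition:
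\begin{itemize}
\item[$(**)$] if $\iota$ has conclusion $\Gamma\Rightarrow\chi$ and, for every premise $\Gamma_k\Rightarrow\chi_k$ and every instance $q$ of $\Gamma_k$ over $p$, $g(k)$ is defined and $\{g(k)\}$ proves $\chi_k$ at $q$, then this $\delta$ proves $\chi$ at $p$.
\end{itemize}
The relation `$\{e\}$ proves $\chi$ at $p$' has a name in the realizability model for which $(**)$ is realized (see the Appendix). Inside that model, induction on $\vdash$, with R2 and $(**)$, shows that $p\vdash\chi$ implies that some $\{e\}$ proves $\chi$ at $p$. The soundness theorem for realizability thus gives an explicit partial recursive $\delta$ for which ZF shows that $\delta$ proves $\varphi$ at $p_0$.

Consider states $(u,\Gamma\Rightarrow\chi,t)$, starting from $(\langle\rangle,\emptyset\Rightarrow\varphi,0)$. Suppose the computation of $\delta(u)$ halts within $t$ steps with an inference whose conclusion is $\Gamma\Rightarrow\chi$. Then the successors of the state are $(u*\langle k\rangle,\Gamma_k\Rightarrow\chi_k,0)$, one for each premise. Otherwise its only successor is $(u,\Gamma\Rightarrow\chi,t+1)$. Let $T$ be the tree of finite runs. If the run $s$ ends in a state with context $\Gamma$, put $n_s=n_\Gamma$, and $i\prec_s j$ iff $v_i\prec v_j$ is in $\Gamma$. This is a descent system.

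ZF proves that $T$ is sound. Suppose that on some infinite branch the union of the $\prec_s$ is well-founded, with rank function $h$. Give $v_i$ the label $\omega\cdot h(i)+i<\omega_1$. This turns every context on the branch into a condition. By induction along the branch, $\delta(u*-)$ proves the current formula at the current condition. So the branch never waits forever, and passes through infinitely many inferences. At each of them the stage in the inductive definition of `proves' decreases, which is impossible.

Finally, argue in CZF$^i$+SI$(T)$, and let $A$ satisfy $\Phi$. Consider the nodes $(s,\vec a)$ of $T(A)$ such that the last sequent of $s$ is true under $\vec a$. They form a progressive set. This is trivial at a waiting state. At an inference it follows from Lemma \ref{sound}, since an extension of $\vec a$ that makes the context of a premise true respects its atoms $v_i\prec v_j$, and so gives a successor in $T(A)$. Hence the set contains the root, that is, $A$ satisfies $\varphi$. The same argument with $V$ for $A$ proves $ii$.
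\enproof

\section{{\normalsize Universes and local statements}}\label{conssec}

A \emph{universe} is a regular set that satisfies the conjunction $\chi_0$ of Empty Set, Pairing, Union, Infinity, Binary Intersection and Fullness. It then satisfies every axiom of CZF. Indeed, Extensionality and Set Induction hold by transitivity, and Strong Collection by regularity. Given these, Binary Intersection yields Bounded Separation and Fullness yields Subset Collection (see \cite[Section 2]{JM}). Such sets are also called inaccessible.

\begin{thm}\label{universes}
For every sentence $\psi$ of set theory, the following are equivalent:
\begin{itemize}
\item[$i.$] IZF proves that $\psi$ holds in every universe;
\item[$ii.$] CZF+SI$^{\,V}$ proves $\psi$.
\end{itemize}
\end{thm}

\proof Assuming $i$, apply Theorem \ref{main}.$ii$ with regularity for $\Phi$ and $\chi_0\to\psi$ for $\varphi$. Read as a scheme, $\Phi$ is Strong Collection. Conversely, $T(V)$ relativised to a universe $A$ is $T(A)$. By Proposition \ref{IZFSI}, IZF therefore proves that every universe satisfies each instance of SI$^V$.
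\enproof

\begin{cor}
A sentence is consistent with CZF+SI$^{\,V}$ if and only if it is consistent with IZF that some universe satisfies it.
\end{cor}

\noindent This is the theorem for the negation of the sentence. Thus every independence result that survives the addition of SI$^V$ is witnessed by a universe inside a model of IZF.

\medskip

We turn to statements that need no relativisation. A closure formula in the language of set theory is \emph{bounded} if all its individual quantifiers are bounded. Its relation variables are read as ranging over all sets of tuples. Such a formula is absolute for transitive sets $A$, as relations may be cut down to $A$. The \emph{certificates} are generated from bounded formulas and bounded closure formulas by $\wedge$, $\vee$, $\forall x\in y$ and $\exists x$.

Let B be an extension of CZF$^i$. A class term $t(\vec x)$ is \emph{local over} B if there is a certificate $\tau$ with
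\[\mathrm{B}\vdash\forall\vec x\,\exists z\,\tau(\vec x,z),\qquad\mathrm{CZF}^i\vdash\tau(\vec x,z)\to z=t(\vec x).\]
A formula $\psi$ is local over B if its truth value $\{0:\psi\}$ is. A \emph{local statement} is the universal closure of a local formula.

\begin{thm}\label{cons}
If a statement local over B is provable in IZF, it is provable in B+SI$(T)$ for some descent system $T$ that ZF proves sound. In particular, IZF and CZF$^{\,i}$+SI prove the same statements local over CZF$^{\,i}$.
\end{thm}

\proof Let $\tau$ certify the truth value of $\psi$, and let IZF prove $\forall\vec x\,\psi$. Then IZF proves $\tau(\vec x,z)\to0\in z$, and it suffices to derive this implication in CZF$^i$+SI$(T)$.

For each closure formula $\gamma$ used in building $\tau$, put a symbol $F_\gamma$ in $L$. Let $\Phi$ say that $F_\gamma(\vec y)$ implies $\gamma(\vec y)$. These are closure conditions, with $F_\gamma(\vec y)$ as an additional rule. By absoluteness, a union of structures satisfying $\Phi$ satisfies $\Phi$. Let $\tau'$ result from $\tau$ by replacing each $\gamma$ with $F_\gamma$; it is preserved when a structure and its relations are enlarged. CZF proves that
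\[\tau(\vec x,z)\iff\mbox{some structure containing $\vec x,z$ satisfies $\Phi$ and $\tau'(\vec x,z)$}.\]
Both directions are by induction on $\tau$. From left to right one takes unions of structures, using Strong Collection for $\forall x\in y$.

By the direction from right to left, IZF proves that every structure satisfying $\Phi$ satisfies $\forall\vec x,z(\tau'\to0\in z)$. By Theorem \ref{main}.$i$, so does CZF$^i$+SI$(T)$ for a suitable $T$. The other direction now gives the required implication. The last assertion follows by Proposition \ref{IZFSI}.
\enproof

The scope of this theorem is shown by the following closure properties.

\begin{lem}\label{local}
Over any extension B of CZF$^{\,i}$:
\begin{itemize}
\item[$i.$] Bounded formulas and the terms $\omega$, $\{x,y\}$, $\bigcup x$ are local. Locality is preserved by substitution of local terms, by all connectives and bounded quantifiers, and by forming $\{t(y):y\in x\}$ and $\{y\in x:\psi\}$.
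\item[$ii.$] If $\gamma(w)$ and $\psi(w)$ are local, B proves $\exists w\,\gamma(w)$, and CZF$^{\,i}$ proves $\gamma(w)\to(\chi\leftrightarrow\psi(w))$, then $\chi$ is local.
\item[$iii.$] If $\eta(\vec R)$ is bounded and positive, and $\psi(\vec R)$ is local and, provably in CZF$^{\,i}$, monotone in $\vec R$, then $\forall\vec R(\eta\to\psi)$ is local.
\item[$iv.$] If B proves SGA, then $iii$ holds for every finite conjunction $\eta$ of bounded rules, and $\exists\vec R\,\eta$ is local too.
\item[$v.$] The function space $y^x$ and, for a set $\Psi$, the set $I(\Psi)$ are local terms.
\end{itemize}
\end{lem}

\proof $i.$ The basic terms, and the truth values of bounded formulas, have bounded definitions. In the other cases one certifies the values of the constituents, and describes $z$ from them by a bounded formula. For instance, if $\tau$ certifies $t$, then $\{t(y):y\in x\}$ is certified by: there is a relation $r$ with domain $x$ and range $z$ such that $\tau(y,u)$ for all $(y,u)\in r$. Such an $r$ exists by Strong Collection.

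$ii.$ Use the certificate $\exists w,u(\tau_\gamma(w,u)\wedge0\in u\wedge\tau_\psi(w,z))$.

$iii.$ Call a set $G$ a \emph{basis} for $\eta$ if its members satisfy $\eta$ and
\[\forall\vec R\,\big(\eta(\vec R)\to(\exists\vec Q\in G)\,\vec Q\subseteq\vec R\big).\]
This is a certificate, and it makes $\forall\vec R(\eta\to\psi)$ equivalent to the local formula $(\forall\vec Q\in G)\psi(\vec Q)$. So it suffices to prove that bases exist, which we do by induction on $\eta$.

Atoms and formulas without $\vec R$ are immediate. For $\vee$ take the union of two bases, and for $\wedge$ the pairwise unions of their members. Consider a quantifier over $x\in a$ applied to $\eta'(x)$. An inhabited union of bases is a basis, so Strong Collection gives a set $b$ of pairs $(x,\vec Q)$, with $x\in a$, whose fibre at each $x$ is a basis for $\eta'(x)$. For $\exists$, take the range of $b$. For $\forall$, Fullness gives a set $c$ of subrelations of $b$ with domain $a$, such that every subrelation with domain $a$ includes one of them. Take the unions of the ranges of the members of $c$.

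$iv.$ Code $\vec R$, cut down to a transitive set containing the parameters, as a subset of one set $s$. Consider an instance of a rule whose conjuncts without $\vec R$ are true. It is equivalent to the requirement given by $(u,Z)$, where $u$ collects the atoms of its hypothesis and $Z$ is any basis of subsets of $s$ for its conclusion. Collect such pairs for all instances. SGA then gives a basis $G$ for $\eta$. Argue as in $iii$, and note that $\exists\vec R\,\eta$ holds iff $G$ is inhabited.

$v.$ A basis for $(\forall u\in x)(\exists v\in y)R(u,v)$ contains every function from $x$ to $y$, so $y^x$ is obtained from it by bounded separation. Next, $a\in I(\Psi)$ iff there is a set $G$ of pairs that contains some $(u,a)$ and satisfies
\[(\forall(u,b)\in G)(\exists(Y,b)\in\Psi)(\forall c\in Y)(\exists u'\in u)\,(u',c)\in G;\]
this is how $I(\Psi)$ is constructed in \cite{AR}. Thus `$z$ is closed under $\Psi$ and $z\subseteq I(\Psi)$' is a certificate.
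\enproof

\begin{remark}
By $i$ and $v$, all sentences of arithmetic in finite types are local over CZF$^i$, and so is each SI$(T)$. By Proposition \ref{IZFSI} and Theorem \ref{cons}, an extension of CZF$^i$ thus proves all the theorems of IZF that are local over CZF$^i$ \emph{if and only if} it proves SI.
\end{remark}

\section{{\normalsize Set-presented locales/formal spaces}}\label{spaces}

A continuous map $X\to Y$ of presented spaces is a relation $f$, assigning a subset $f(b)$ of $X$ to each $b\in Y$, that satisfies the rules
\[a\cov f(Y),\qquad a\in f(b)\ \&\ i\in I(b)\to a\cov f(C(b,i)),\]
\[a\in f(b)\ \&\ a'\in f(b')\ \&\ c\in a\downarrow a'\to c\cov f(b\downarrow b').\]
Here $f(V)=\bigcup_{b\in V}f(b)$. We put $f_*(U)=\{b\in Y:f(b)\cov U\}$.

\begin{prop}\label{vocab}
\begin{itemize}
\item[$i.$] The following are local over CZF$^{\,i}$: being a presented space, a continuous map, or a point; composition and equality of maps; for a space, being regular, compact, locally compact, or overt; for a map, being dense, an embedding, a surjection, open, closed, or proper.
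\item[$ii.$] Over CZF+REA, these notions are also local when applied to spaces inductively generated by sets of axioms given by local terms. This includes set-indexed products, equalisers and pullbacks.
\item[$iii.$] Over CZF+REA+SGA, the following are local for all these spaces: the existence of continuous maps solving a finite system of equations between composites; being homeomorphic; having a point; being spatial.
\end{itemize}
\end{prop}

\proof $i.$ The formula $a\cov U$ is bounded and positive in $U$. The three axioms for a covering have the form in Lemma \ref{local}.$iii$, once transitivity is written as $C(a,i)\cov V\to a\cov V$. Continuity, composition, equality, regularity and density have bounded definitions, as does the condition $a\cov f(f_*\{a\})$ for an embedding. Points are maps from the one-point space.

By Lemma \ref{local}.$iii$ the following are local, $u$ ranging over finitely enumerable sets:
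\begin{center}
\begin{tabular}{ll}
$X$ is compact: & $\forall U(X\cov U\to(\exists u\subseteq U)\,X\cov u)$;\\[2pt]
$a'\ll a$: & $\forall U(a\cov U\to(\exists u\subseteq U)\,a'\cov u)$;\\[2pt]
$a$ is positive: & $\forall U(a\cov U\to U\mbox{ is inhabited})$;\\[2pt]
$b\in f_!(a)$: & $\forall V(a\cov f(V)\to b\cov V)$;\\[2pt]
$f$ is a surjection: & $\forall b\,\forall V(f(b)\cov f(V)\to b\cov V)$;\\[2pt]
$f$ is closed: & $\forall b\,\forall U,V(f(b)\cov U\cup f(V)\to b\cov f_*(U)\cup V)$;\\[2pt]
$f_*$ preserves directed joins: & $\forall b\,\forall U(f(b)\cov U\to b\cov\bigcup_{u\subseteq U}f_*(u))$.
\end{tabular}
\end{center}
Now $X$ is locally compact iff $a\cov\{a':a'\ll a\}$ for all $a$, and overt iff each $a$ is covered by the positive members of $\{a\}$. The map $f$ is open iff $a\cov f(f_!(a))$ and $f_!(a)\downarrow b\cov f_!(a\downarrow f(b))$ for all $a,b$. It is proper iff it has the last two properties in the list.

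$ii.$ A family $C$ presents the covering generated by a set $\Psi$ of axioms iff two conditions hold. First, each $a$ lies in the closure of each $C(a,i)$ under $\Psi$. Second, for all $U$, the set $\{a:(\exists i)\,C(a,i)\subseteq U\}$ includes $U$ and is closed under $\Psi$. These conditions are local by Lemma \ref{local}.$v$ and $iii$. A presentation exists by REA, and the notions in $i$ do not depend on its choice, so Lemma \ref{local}.$ii$ applies. The usual axioms for limits are formed from the data by the operations in Lemma \ref{local}.$i$ and $v$.

$iii.$ Continuity of an unknown relation is a conjunction of bounded rules. An equation between composites is a pair of rules of the form
\[a_1\in f_1(b)\ \&\ \dots\ \&\ a_k\in f_k(a_{k-1})\to a_k\cov g_l(\cdots g_1(b)\cdots).\]
So Lemma \ref{local}.$iv$ gives the first three claims. Let $G_a$ be a basis for the rules saying that $\alpha$ is a point containing $a$. Spatiality says that, for all $a$,
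\[\forall U\big((\forall\alpha\in G_a)(\exists b\in\alpha)\,b\in U\to a\cov U\big).\]
This is local in $G_a$ by Lemma \ref{local}.$iii$, and does not depend on the choice of $G_a$. Since being a basis is a certificate, and bases exist by SGA, spatiality is local.
\enproof

\begin{thm}\label{locales}
Consider a statement about all sets, presented spaces, continuous maps and set-indexed families of these. Suppose that, after its initial universal quantifiers, it is built from bounded formulas and the notions in Proposition \ref{vocab}.i--ii by connectives and bounded quantifiers. If it is provable in IZF, in particular if it is a theorem of HHA about locales, then it is provable in CZF+REA+SI. If it also uses the notions in Proposition \ref{vocab}.iii, it is provable in CZF+REA+SGA+SI, and hence in CZF+REA+RDC+SI.
\end{thm}

\proof The statement is local by Proposition \ref{vocab} and Lemma \ref{local}.$i$. Apply Theorem \ref{cons}.
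\enproof

Tychonoff's theorem and the stability of open or proper surjections under pullback have this form. So does the universal property, among presented spaces, of an explicitly generated exponential. No restriction is placed on the given \emph{proof}. It may pass through Booleanizations, Gleason covers, or any other object that has no predicative counterpart.

\begin{remark}
IZF proves that some non-trivial Boolean formal space is set-presented, and that some non-trivial formal space is compact and De Morgan. The proofs in \cite[Section 4]{Curi} refute both assertions from GUP. By Proposition \ref{GUP}, neither is provable in CZF+REA+RDC+Sep+SI$^V$. So Theorem \ref{locales}, which allows one to assert the existence of maps, fails if one may also assert the existence of spaces.
\end{remark}

\section*{{\normalsize Conclusion}}

In \cite{Curi} it is proposed that a result be regarded as non-constructive when no extension of CZF compatible with GUP can derive it. We have exhibited an extension of this kind that derives every local topos-valid theorem, and that goes beyond the usual predicative axioms only by transfinite induction. For local statements, the whole contribution of powersets and unbounded separation is thus to prove that certain explicit trees are well-founded. Whether the tree obtained from a particular proof can be shown well-founded by predicative means is a separate question, which our argument does not address. Nor have we treated the corresponding transfer to type theory.

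\section*{{\normalsize Appendix: Uniformity in the realizability model}}

The names of McCarty's model are sets of pairs $\langle n,x\rangle$, with $n$ a number and $x$ a name \cite{McCarty}. We use the equivalent direct clauses for bounded quantifiers \cite{Rathjen}: $e$ realizes $(\forall x\in a)\psi$ if $\{e\}(n)$ realizes $\psi(x)$ for all $\langle n,x\rangle\in a$, and $\langle n,e\rangle$ realizes $(\exists x\in a)\psi$ if $e$ realizes $\psi(x)$ for some $x$ with $\langle n,x\rangle\in a$. The number $n$ is named by $\bar n=\{\langle m,\bar m\rangle:m<n\}$. A derivation in IZF yields an explicit term that, provably in ZF, realizes its conclusion.

For an ordinal $\alpha$ put $\hat\alpha=\{\langle0,\hat\beta\rangle:\beta<\alpha\}$, and let $\Lambda=\hat\omega_1$. By induction, $\hat\alpha=\hat\beta$ is realized only if $\alpha=\beta$, and it is then realized by the fixed realizer of reflexivity. Likewise $\hat\beta\in\hat\alpha$ is realized iff $\beta<\alpha$, and then by a fixed number. This gives R1.

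For $\rho\in\omega_1^n$ let $\hat\rho=\{\langle i,(\bar i,\hat\rho_i)\rangle:i<n\}$, using the ordered pairs of the model. If `$x$ is a function from $\bar n$ to $\Lambda$' is realized, then so is $x=\hat\rho$ for some $\rho$, by a number computed from $n$ and the given realizer alone. Quantifiers over $\Lambda^n$ may therefore be taken to range over the names $\hat\rho$, with no information about $\rho$ passed to the realizers.

In R2 we may replace $\zeta$ by $\neg\neg\zeta$, which is realized by $0$ if it is realized at all. A realizer of the hypothesis, applied to $k$, $n$ and $0$, then returns a number $m$ and a realizer of $\psi(k,\hat\rho,m)$, simultaneously for all the relevant $\rho$. Let $g(k,n)$ be this $m$. For R3, iterate a realizer of the hypothesis, starting from $m_0$ and a realizer of $m_0\in Z$.

Finally, a set $Z\subseteq\omega\times\omega_1^{<\omega}$ is named by $\hat Z=\{\langle0,(\bar m,\hat\rho)\rangle:(m,\rho)\in Z\}$. The formula $(\bar m,\hat\rho)\in\hat Z$ is realized iff $(m,\rho)\in Z$, and then by a fixed number. Apply this to the relation `$\{e\}$ proves $\chi$ at $(\Gamma,\rho)$', with $m$ coding $e,\chi,\Gamma$. Statements of convergence, and statements that a labelled context is a condition or an instance, are also realized exactly when they are true. So if the hypothesis of $(**)$ is realized, it is true. Its conclusion is then true, and has a fixed realizer. Hence $(**)$ is realized.

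\end{document}
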